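\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rk}{\operatorname{rank}}

\title{Families of hypersurface singularities with the same symplectic Milnor fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

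\begin{document}
\maketitle

\noindent{\bf Abstract}

For every $n\geq 2$, we construct arbitrarily large families of isolated hypersurface singularities in $\C^{n+1}$ whose Milnor fibers are Weinstein deformation equivalent and whose embedded topological types are pairwise different.
For every $n\geq 3$, we also construct two superisolated singularities with equivalent Milnor fibers whose monodromies have different Jordan forms.
We identify the Milnor fibers by moves of Lefschetz fibrations, and we tell the singularities apart by the homology of cyclic branched covers.

\tableofcontents

\section{Introduction}
\subsection{Introduction}
The Milnor fiber $M_f$ of an isolated singularity $f:(\C^{n+1},0)\to(\C,0)$ is a Weinstein domain, and this structure remembers much more about $f$ than the smooth structure does.
Choa, Karabas and Lee \cite{CKL} found diffeomorphic Milnor fibers of different $ADE$-types and separated them by Floer theory.
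Many compound Du Val singularities are separated by the contact boundary alone \cite{EL,APZ}, and McLean \cite{McLean} recovered the minimal discrepancy from that boundary.
These results lead to a Torelli question: {\em does the Weinstein domain $M_f$ determine the embedded topological type of $f$?}

For $n=1$ the answer is negative, simply because $M_f$ is a real surface.
We show that it is negative in every dimension.

The closest earlier result is due to Artal Bartolo \cite{Artal}.
He used Zariski pairs of plane curves to find superisolated surface singularities, in the sense of Luengo \cite{Luengo}, with homeomorphic links and different Jordan forms of the monodromy.
See \cite{EIOT} for recent developments.
Those results compare links of surface singularities by means of plumbing graphs.
Here we compare the Milnor fibers themselves, with their Weinstein structures, in all dimensions.

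\subsection{Results}
Let $h_f$ be the monodromy of $f$ on $H_n(M_f;\mathbb Z)$, and set
\[\mathcal H(f):=\coker(1+h_f+\cdots+h_f^5).\]

\begin{theorem}[See Theorem \ref{thm family}]\label{thm A}
Let $n\geq2$ and $N\geq 2$.
There are isolated singularities $f_1,\dots,f_N:(\C^{n+1},0)\to(\C,0)$ with the same tangent cone such that
\begin{itemize}
\item $M_{f_1},\dots,M_{f_N}$ are Weinstein deformation equivalent, and
\item the torsion subgroups of $\mathcal H(f_1),\dots,\mathcal H(f_N)$ have pairwise different orders.
\end{itemize}
\end{theorem}

With a second construction, even the monodromy over $\C$ can be changed.

\begin{theorem}[See Theorem \ref{thm pair}]\label{thm B}
Let $n\geq3$.
There are two superisolated singularities $f^{(1)},f^{(2)}:(\C^{n+1},0)\to(\C,0)$ such that
\begin{itemize}
\item $M_{f^{(1)}}$ and $M_{f^{(2)}}$ are Weinstein deformation equivalent, and
\item $\mathcal H(f^{(1)})$ and $\mathcal H(f^{(2)})$ have different ranks, so the monodromies have different Jordan forms.
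\end{itemize}
\end{theorem}

\begin{corollary}
In both theorems, the singularities have exact symplectomorphic completed Milnor fibers and contactomorphic links.
Their Seifert forms, embedded topological types and derived Fukaya--Seidel categories are pairwise different.
\end{corollary}
\begin{proof}
The first statement holds for any Weinstein deformation \cite{CE}.
The group $\mathcal H(f)$ depends only on $h_f$ up to conjugation and inversion.
This datum is determined by the Seifert form, and also by the embedded topological type \cite{Le}.
The Euler form of the Fukaya--Seidel category is the Seifert form, up to sign and transposition.
\end{proof}

The idea is to find a hypersurface with two singular points which can be exchanged symplectically, but which sit differently in the ambient space.
Its equation has the form $g(A)=0$, where $g$ is a fixed weighted homogeneous polynomial and $A$ is a polynomial map.
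One of the two points comes from a singular point of $g$, and the other does not.
The first takes part in a homological relation in a cyclic cover, as the cusps of Zariski's sextic do \cite{Zariski,Libgober}.
The second takes part in no such relation.
Nevertheless, by polynomial approximation we can arrange that both lie in a piece of the hypersurface where Dehn twists exchange them.

Two further ideas come from earlier work.
The freedom to conjugate a central factorization is used as in Auroux \cite{Auroux}.
Torsion invariants of the integral monodromy were studied for plane curves by Du Bois and Michel \cite{DM}.

\begin{remark}
Within each of our families the multiplicity is constant.
We do not decide whether $M_f$ determines the multiplicity when $n\geq3$.
\end{remark}

Section \ref{sec prelim} contains preliminaries.
Sections \ref{sec construction}--\ref{sec different} prove Theorem \ref{thm A}, and Section \ref{sec pair} proves Theorem \ref{thm B}.

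\section{Preliminaries}\label{sec prelim}
\subsection{Abstract Lefschetz fibrations}
A {\em sphere} in a Weinstein domain $F$ means an exact parameterized Lagrangian sphere, up to isotopy through such spheres.
A {\em word} is a finite sequence of spheres, considered up to Hurwitz moves.
We multiply words by concatenation.
Words supported in disjoint subsets commute.

We write $|F;\bc|$ for the total space of the abstract Lefschetz fibration with fiber $F$ and word $\bc$, and $\simeq$ for Weinstein deformation equivalence.
The class of $|F;\bc|$ is unchanged by Hurwitz moves, cyclic permutations, and simultaneous deformations of $F$ and $\bc$ \cite[Section 1.2]{GP}.

\begin{theorem}[{Giroux--Pardon \cite[Definition 1.4 and Section 6]{GP}}]\label{thm GP}
The total space of a Stein Lefschetz fibration over a disc, with its corners rounded, is Weinstein deformation equivalent to $|F;\bc|$.
Here $F$ is a regular fiber and $\bc$ is the word of vanishing cycles of a distinguished system of paths.
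\end{theorem}

\subsection{Discs of polynomials}
Fix $d\geq3$.
Let $\cU$ be the space of polynomials of degree $d$ in $z\in\C^n$ whose leading form has an isolated singularity.
Let $F_P=P^{-1}(0)$, and let $\Delta\subset\cU$ be the set of $P$ with $F_P$ singular.
For $P$ in a compact set, $F_P$ is smooth outside a fixed ball and transverse to all larger spheres.
We cut $F_P$ off at such a sphere and use the plurisubharmonic function $|z|^2$.

Along a path $P_s$ in $\cU\setminus\Delta$, a sphere is {\em transported} by any smooth family of spheres in $F_{P_s}$.
By Moser's argument, transport is induced by an exact symplectomorphism of completions and depends only on the homotopy class of the path.
Transport around a meridian of $\Delta$ is the Dehn twist along the corresponding vanishing cycle \cite[Section 16]{Seidel}.

Transport is {\em local}: given a smooth family of Stein subdomains of the $F_{P_s}$, a sphere in the first subdomain can be transported inside the subdomains.
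The result agrees with the global transport.

Let $\varphi:D\to\cU$ be a holomorphic disc with $\varphi(\partial D)\cap\Delta=\emptyset$, and choose a base point on $\partial D$.
After adding a small generic polynomial to $\varphi$, the projection
\[E(\varphi):=\{(z,t)\mid z\in F_{\varphi(t)}\}\to D\]
is a Stein Lefschetz fibration.
The non-generic perturbations lie in a proper analytic subset, so its word is well defined.
We call it the {\em word of $\varphi$}.
It has the following properties.
\begin{enumerate}
\item[(W1)] Under a homotopy through such discs, the word is transported along the path of the base point.
\item[(W2)] Suppose that all singular points of the fibers lie in disjoint balls $B_p$, whose boundaries are transverse to the fibers.
Then the word is the product of the {\em local words}, which are defined by restriction to $B_p$.
Local words satisfy (W1) for homotopies through holomorphic functions on $B_p$.
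\end{enumerate}

Let $G$ be holomorphic on a Milnor ball $B_p$, with $p$ as its only critical point and $G(p)=0$.
For small $c\neq0$, let $\bv(G,c)$ be the local word of the disc $t\mapsto G+tc$, $|t|\leq1$, based at $t=1$.
By (W1), {\em transport along any path of such pairs $(G,c)$ carries these words to one another}; the point $p$ may move.
The disc $G+t^kc$ is a pullback under a $k$-fold branched cover, so its word is $\bv(G,c)^k$.

\subsection{Milnor fibers as Lefschetz fibrations}
For $P\in\cU$ and $t\in\C$, set $(t\cdot P)(z)=t^dP(z/t)$.
Thus $0\cdot P$ is the leading form, and $F_{t\cdot P}=tF_P$ for $t\neq0$.
For $P\notin\Delta$, let $\bw(P)$ be the word of the disc $t\mapsto t\cdot P$, $|t|\leq 1$, based at $t=1$.

\begin{lemma}\label{lem central}
If a path in $\cU\setminus\Delta$ from $P$ to $P'$ transports $\bc$ to $\bc'$, then
\[|F_P;\bw(P)\,\bc|\simeq|F_{P'};\bw(P')\,\bc'|.\]
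\end{lemma}
\begin{proof}
By (W1), the path transports $\bw(P)$ to $\bw(P')$.
\end{proof}

\begin{lemma}\label{lem Milnor}
Let $P_t\in\cU$ depend polynomially on $t$, with constant leading form and with $P_t\notin\Delta$ for small $t\neq0$.
Then $f(z,t)=(t\cdot P_t)(z)$ has an isolated singularity at the origin.
For small $\delta>0$,
\[M_f\simeq|F_{P_\delta};\bw(P_\delta)\,\bc|,\]
where $\bc$ is the word of the disc $P_t$, $|t|\leq\delta$, based at $t=\delta$.
\end{lemma}
\begin{proof}
The slices of $f^{-1}(0)$ are smooth for small $t\neq0$, and $f(\cdot,0)$ has an isolated singularity.
Hence so does $f$.

By the curve selection lemma, the following holds on $f^{-1}(0)$ near the origin.
If $\alpha,\beta\geq0$ and $\alpha|z|^2+\beta|t|^2>0$ at a point, then $\alpha\,d|z|^2+\beta\,d|t|^2$ is nonzero on the tangent space there.
Take a small product $\{|z|\leq R_0,\ |t|\leq\delta\}$ with $\delta\ll R_0$.
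Its corners are rounded in \cite{GP} by a strictly plurisubharmonic function $\chi_1(|z|^2)+\chi_2(|t|^2)$ with $\chi_i'>0$.
No convex combination of this function with $|z|^2+|t|^2$ has a critical point on $f^{-1}(0)\setminus\{0\}$.
So, for small $\varepsilon$, the rounded domain in $f^{-1}(\varepsilon)$ is Stein deformation equivalent to $M_f$.
By Theorem \ref{thm GP}, it remains to compute the word of the disc $t\cdot P_t$.

This disc is homotopic, with boundary outside $\Delta$, to
\[\varphi(t)=u(t)\cdot P_t,\qquad u(t)=\frac{t-b}{\delta-b},\qquad b=\frac{2\delta}3.\]
It meets $\Delta$ only at $t=b$ and possibly $t=0$.
Enclose these points in two subdiscs which meet only at $t=\delta$, the first being $|t-b|\leq\delta-b$.
On the first subdisc, contract $P_t$ to $P_\delta$; this gives $\bw(P_\delta)$.
On the second, contract the nowhere vanishing function $u$ to $1$; this gives $\bc$.
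\end{proof}

\section{Construction of the singularities}\label{sec construction}
Fix $n\geq2$ and $N\geq2$.
Set $a=3$ if $n$ is even and $a=2$ if $n$ is odd.

\subsection{The polynomial $g$}
Write $n=2+2e$ or $n=3+2e$, and define
\[g=g_0+\sum_{i=1}^eU_iV_i,\qquad
g_0=\begin{cases}Y^3+Z^2&\text{if $n$ is even},\\ \det S&\text{if $n$ is odd},\end{cases}\qquad
S=\begin{pmatrix}S_{11}&S_{12}&S_{13}\\S_{12}&S_{22}&S_{23}\\S_{13}&S_{23}&C^2\end{pmatrix}.\]
Let $\bA$ be the affine space of the variables of $g$.
The polynomial $g$ is weighted homogeneous of degree $6$ when $C$ has weight $1$, the variables $Y,S_{ij}$ have weight $2$, and $Z,U_i,V_i$ have weight $3$.
We denote the corresponding action on $\bA$ by a dot.

For even $n$, put $\Gamma=\{0\}$ and $\Gamma'=\emptyset$.
For odd $n$, let $S'$ be the upper left $2\times2$ block of $S$, and put
\[\Gamma=\{C=S_{13}=S_{23}=U_i=V_i=0,\ \det S'\neq0\},\qquad
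\Gamma'=\{C\neq0,\ \rk S=1,\ U_i=V_i=0\}.\]

\begin{lemma}\label{lem g}\mbox{}
\begin{enumerate}
\item The sets $\Gamma$ and $\Gamma'$ are smooth of codimension $n$, and the rest of the critical locus of $g$ has larger codimension.
Near each point of $\Gamma\cup\Gamma'$ there are coordinates in which $g$ is an $A_{a-1}$ singularity in $n$ of the variables.
\item The inclusion of the local Milnor fiber of $g$ at a point of $\Gamma$ into the whole level set of $g$ is injective on $H_{n-1}(\,\cdot\,;\C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both statements are clear for even $n$, so let $n$ be odd.
With $\xi=(S_{13},S_{23})^T$ we have
\[g_0=C^2\det S'-\xi^T\operatorname{adj}(S')\,\xi .\]
Where $C\neq0$, this equals $C^2\det(S'-\xi\xi^T/C^2)$, and the determinant of a symmetric $2\times2$ matrix is a nondegenerate quadratic form.
Where $C=0$, the derivatives in $S'$ vanish only if $\xi=0$.
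Finally, $g_0$ is a quadratic form in $(C,\xi)$, nondegenerate when $\det S'\neq0$.
This proves (1).

For (2), first let $n=3$.
As $\Gamma$ is connected, we may take $S'$ to be the identity.
The vanishing sphere in $g^{-1}(1)$ is then
\[S_{13}=i\alpha,\quad S_{23}=i\beta,\qquad (C,\alpha,\beta)\in\mathbb R^3,\quad C^2+\alpha^2+\beta^2=1.\]
Let $J$ be the skew $3\times 3$ matrix with $J_{12}=1$ and $J_{13}=J_{23}=0$.
On $g^{-1}(1)$ we have $\det(\mu S-J)=\mu(\mu^2+C^2)$.
The matrix $iCS-J$ has rank exactly $2$: for $C\neq0$ the root $\mu=iC$ is simple, and for $C=0$ the matrix is $-J$.
Its kernel is therefore a line bundle on $g^{-1}(1)$.

On the sphere, the cross product of the first two rows of $iCS-J$ is a section of this bundle:
\[\big(C(\beta+iC\alpha),\ C(iC\beta-\alpha),\ 1-C^2\big).\]
It vanishes only at the poles $C=\pm1$, where the kernel is spanned by $(1,\pm i,0)$.
Its first coordinate there is $i(\alpha\mp i\beta)$ to first order.
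The chart $(\alpha,\beta)$ has opposite orientations at the two poles, so the two zeros have the same index.
The bundle has degree $\pm2$ on the sphere, which is therefore nonzero in homology.

For larger $n$, let $G$ be a polynomial on $\C^j$ with smooth level set $G^{-1}(1)$.
In $\{G+UV=1\}$, the divisor $U=0$ is $G^{-1}(1)\times\C$ and its complement is $\C^j\times\C^*$.
The Gysin sequence gives $H_i(\{G+UV=1\})\cong H_{i-2}(G^{-1}(1))$ for $i\geq3$.
This is compatible with restriction to the slice where $S'$ is the identity, so (2) follows by induction.
\end{proof}

For $n\geq3$, let $\ell$ be the variable $V_1$ if $n$ is even and $S_{11}$ if $n$ is odd.
Then $g$ is affine in $\ell$, and we write $g_\ell=\partial g/\partial\ell$.
This notation is needed only for Section \ref{sec pair}.

\subsection{A local model}
Write $z=(x,y)\in\C\times\C^{n-1}$.
Let $q(y)$ be $y_0^2+\sum_{i=1}^eu_iv_i$ for even $n$, and $u_0v_0+\sum_{i=1}^eu_iv_i$ for odd $n$.
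Choose distinct $b_1,\dots,b_N$ in the open unit disc, put $p_j=(b_j,0)$, and define
\[r_s(x)=(x-b_1)^a\prod_{j\geq2}(x-b_j)^7+s\,(x-b_1)^4\prod_{j\geq2}(x-b_j)^a,\qquad Q_s=r_s(x)+q(y).\]
Let $\mathcal P$ be the set of monic polynomials of the same degree as $r_0$ with all roots in the open unit disc.
Fix $R>1$ such that, for all $r\in\mathcal P$, the hypersurface $\{r+q=0\}$ is transverse to all spheres of radius at least $R$.

The next lemma writes $Q_s$ as a pullback of $g$ on a thin neighborhood of its zero set.

\begin{lemma}\label{lem local}
There is $\epsilon>0$ with the following property.
For all small $s$, there is a holomorphic map $A^s$ from a neighborhood of
\[K=\{|z|\leq R,\ |Q_0|\leq\epsilon\}\]
to $\bA$ such that $g(A^s)=Q_s$ and $A^s$ meets $\Gamma$ transversally at $p_1$.
If $n\geq3$, we can also arrange $g_\ell(A^s(p_2))\neq0$.
\end{lemma}
\begin{proof}
{\em Step 1.}
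We construct an entire map $A$ such that
\begin{itemize}
\item $g(A)=\rho\,Q_0$ for an entire function $\rho$,
\item $A$ meets $\Gamma$ transversally at $p_1$, and
\item no other point of $Q_0^{-1}(0)$ maps to a critical point of $g$.
\end{itemize}
Comparing multiplicities at $p_1$ then gives $\rho(p_1)\neq0$.

Let $n=2$.
The normalization of the curve $Q_0^{-1}(0)$ is an open Riemann surface.
Choose a holomorphic function $\tau$ on it whose only zero is a simple zero at $p_1$.
Multiplying by an exponential, arrange that $\tau-1$ vanishes to high order at $p_2,\dots,p_N$.
Then $-\tau^2$ and $\tau^3$ are holomorphic on the singular curve, and they generate the maximal ideal of the cusp $p_1$.
Extend them to entire functions $Y,Z$, and take $A=(Y,Z)$.

Let $n=3$.
Write $c=x-b_1$ and $r_0=c^2r'$, and choose $\mu,\nu\in\C[x]$ with $\mu c^2+\nu r'=1$.
Define $A$ by $C=c$ and
\[S_{11}=\mu u_0,\quad S_{22}=\nu v_0,\quad 2S_{12}=\mu c^2-\nu r',\quad 2S_{13}=\mu c^2+u_0,\quad 2S_{23}=\nu v_0+c^2.\]
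On $Q_0^{-1}(0)$ we have $u_0v_0=-c^2r'$.
There, for $c\neq0$, the matrix $S$ is the Gram matrix of the three vectors
\[(\mu,u_0),\qquad(\nu v_0/c^2,\,c^2),\qquad(1,c^2)\]
for the quadratic form $(\alpha,\beta)\mapsto\alpha\beta$ on $\C^2$.
Hence $\det S=0$ on $Q_0^{-1}(0)$.
On this surface we also have $\det S'=-\frac14(\mu c^2+\nu r')^2=-\frac14$.
So a point of it maps to a critical point only if $C=S_{13}=S_{23}=0$.
Since $\nu(b_1)\neq0$, this happens only at $p_1$, where these three functions are local coordinates.

For larger $n$, start from the map and the factor $\rho$ in dimension $2$ or $3$, and add the components $U_i=u_i$ and $V_i=\rho v_i$.
Then $g(A)=\rho Q_0$ again.
If a point of $Q_0^{-1}(0)$ maps to a critical point, then all $u_i$ with $i\geq1$ vanish.
By the lower dimensional case and $\rho(p_1)\neq0$, the point is $p_1$.

For odd $n$, we have $g_\ell(A(p_2))=-(b_2-b_1)^4/4\neq0$.
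For even $n\geq4$, compose $A$ with the symmetry $(Z,U_1)\mapsto(Z+V_1,\,U_1-2Z-V_1)$ of $g$.
Then $g_\ell(A(p_2))=-2$.

{\em Step 2.}
We remove the factor $\rho$.
The ideal sheaf generated by $Q_0$ and the functions $\partial_ig(A)$ vanishes only at $p_1$.
Choose a polynomial $\psi$ which agrees with $\log\rho$ to high order at $p_1$.
By Cartan's Theorem B, there are entire functions $\xi_i$ with
\[e^\psi-\rho\equiv\sum_i\partial_ig(A)\,\xi_i\pmod{Q_0}.\]
Taylor's formula gives $g(A+Q_0\xi)=Q_0\,(e^\psi+Q_0\omega)$ with $\omega$ entire.
If $\epsilon$ is small, the last factor has a holomorphic sixth root $\lambda$ near $K$.
Put $A^0=\lambda^{-1}\cdot(A+Q_0\xi)$, so that $g(A^0)=Q_0$.
Along $Q_0^{-1}(0)$, the map $A^0$ is a weighted rescaling of $A$, so the other properties persist.

{\em Step 3.}
We deform $A^0$, following the proof of Tougeron's implicit function theorem \cite{Tougeron}.
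Put $g_i=\partial_ig(A^0)$.
All critical points of $g$ lie in $g^{-1}(0)$, so the ideal $\mathcal J=(g_i)$ vanishes only at $p_1$.
It contains $\partial Q_0/\partial x$, and hence contains $(x-b_1)^2$ near $p_1$.
Write $Q_s-Q_0=sE$.
As $(x-b_1)^4$ divides $E$, Theorem B gives $E=\sum E_{ij}g_ig_j$ on a Stein neighborhood of $K$.

Look for $A^s$ in the form $A^s_i=A^0_i+\sum_jX_{ij}g_j$.
Taylor's formula gives
\[g(A^s)-g(A^0)=\sum_{i,j}g_ig_j\,\big(X_{ij}+O(|X|^2)\big),\]
where the remainders are holomorphic in $(z,X)$.
For small $s$, the implicit function theorem solves $X_{ij}+O(|X|^2)=sE_{ij}$ uniformly near $K$.
We have $A^s(p_1)=A^0(p_1)$, and the remaining conditions are open.
\end{proof}

\subsection{Construction}\label{subsec construction}
We make four choices, in the following order.

First, choose disjoint Milnor balls $B_j^+\subset K\setminus\{p_1\}$ for $Q_0$ at $p_j$, for $j\geq2$.
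Fix a small $s\neq0$ and put $Q=Q_s$.
We require that $r_s\in\mathcal P$, that $|Q-Q_0|<\epsilon/4$ on $\{|z|\leq R\}$, and that $Q$ is a small deformation of $Q_0$ on each $B_j^+$.
The multiple roots of $r_s$ are exactly $b_1,\dots,b_N$, each of multiplicity $a$.
So the singular points of $Q^{-1}(0)$ are $p_1,\dots,p_N$, all of type $A_{a-1}$.

Second, $K$ is polynomially convex.
By the Oka--Weil theorem, choose a polynomial map $A'$ which is very close to $A^s$ near $K$ and has the same $3$-jets at the $p_j$.

Third, choose an even $\gamma\geq\max(\deg A',4N)$ and a large multiple $d$ of $12$.
Assign to the variables of $g$ the degrees
\begin{equation}\label{eqn degrees}
\begin{array}{c|c|c|c|c|c}
C,\ U_i&V_i&Y&Z&S_{11},\ S_{12},\ S_{22}&S_{13},\ S_{23}\\\hline
\gamma&d-\gamma&d/3&d/2&d/2-\gamma&d/4+\gamma/2
\end{array}
\end{equation}
For these weights, $g$ is homogeneous of degree $d$.

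Fourth, stratify $g^{-1}(0)$ by its smooth locus, $\Gamma$, $\Gamma'$, and strata of codimension greater than $n$.
Consider a map $A$ whose components have at most the degrees \eqref{eqn degrees}.
We call $A$ {\em generic} away from a finite set if it is transverse to the strata away from that set, and its leading part is transverse to them on $\C^n\setminus\{0\}$.
The polynomials of degree at most $\gamma$ in $\bigcap_j\fm_{p_j}^4$ have no other common zero, even at infinity.
By Sard's theorem, we can add small elements of this ideal to the components of $A'$ and obtain a map $A$ which is generic away from the $p_j$.

Set $P=g(A)$, and let $\Sigma$ be the singular set of $F_P$.
Then the following hold.
\begin{enumerate}
\item[(P1)] $P\in\cU$, and $\Sigma$ is a finite set of $A_{a-1}$ points.
\item[(P2)] $P$ is very close to $Q$ near $K$, has the same $3$-jets at the $p_j$, and $\Sigma\cap K=\{p_1,\dots,p_N\}$.
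\item[(P3)] $A$ meets $\Gamma$ transversally at $p_1$.
\end{enumerate}
For (P1), note that the leading part of $A$ pulls the critical locus of $g$ back to a discrete, scale invariant subset of $\C^n\setminus\{0\}$.
Such a set is empty.
The rest of (P1) follows from Lemma \ref{lem g}, and from the fact that $A_1$ and $A_2$ are $3$-determined.

Choose small disjoint balls $B_p$ around the points $p\in\Sigma$, and then a small $\eta>0$.
We write
\[F=F_{P+\eta},\qquad \bw=\bw(P+\eta),\qquad \bv_p=\text{the local word $\bv(P,\eta)$ in $B_p$}.\]

Choose polynomials $H_0,\dots,H_N$ of degree less than $d$, with $H_i\equiv\delta_{ij}\pmod{\fm_{p_j}^4}$ for $1\leq j\leq N$ and with $H_0\neq0$ at the other points of $\Sigma$.

\begin{definition}
Let $k=(k_1,\dots,k_N)$ be integers with $k_j>1$ and $k_j\equiv1\pmod 6$.
Define
\[P_t=P+tH_0+\sum_{j=1}^Nt^{k_j}H_j,\qquad f_k(z,t)=t^dP_t(z/t).\]
Put $k_p=k_j$ for $p=p_j$, and $k_p=1$ for the other points $p\in\Sigma$.
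\end{definition}

The tangent cone of $f_k$ is given by the homogenization of $P$, so it is independent of $k$.

\begin{lemma}\label{lem word}
The singularity $f_k$ is isolated, and $M_{f_k}\simeq\big|F;\ \bw\prod_{p\in\Sigma}\bv_p^{k_p}\big|$.
\end{lemma}
\begin{proof}
Consider the polynomials $H$ of degree less than $d$ which are constant modulo each $\fm_{p_j}^4$ and nonzero at the other points of $\Sigma$.
They form a connected open subset of a vector space.
In it, fix a compact connected neighborhood of a path from $H_0$ to $1$.
For $H$ in this neighborhood and $\varepsilon$ small, the zero set of $P+\varepsilon H$ in $B_p$ is $\{G+c=0\}$, where
\[(G,c)=\begin{cases}\big(P+\varepsilon(H-H(p)),\ \varepsilon H(p)\big)&\text{if }p\in\{p_1,\dots,p_N\},\\ (P/H,\ \varepsilon)&\text{otherwise.}\end{cases}\]
In both cases $G$ has an $A_{a-1}$ point at $p$ and $G(p)=0$.
If the balls and $\varepsilon$ are small, $G$ has no other critical point in $B_p$.
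Thus $P+\varepsilon H\notin\Delta$ exactly when all the numbers $c$ are nonzero.

Now $P_t=P+t\,(H_0+\sum t^{k_j-1}H_j)$ has this form, with pairs $(G_t,t^{k_p})$.
So Lemma \ref{lem Milnor} applies.
Contracting $G_t$ to $G_\delta$ shows that the local word at $p$ is $\bv(G_\delta,\delta^{k_p})^{k_p}$.
Join $P_\delta$ to $P+\eta$ through polynomials $P+\varepsilon H$ for which all $c$ are nonzero.
This path transports the local word to $\bv_p^{k_p}$.
Lemma \ref{lem central} completes the proof.
\end{proof}

\section{Weinstein equivalence between the Milnor fibers}
Call a permutation $\sigma$ of $\Sigma$ {\em realizable} if some loop in $\cU\setminus\Delta$, based at $P+\eta$, transports $\bv_p$ to $\bv_{\sigma(p)}$ for every $p\in\Sigma$.
The realizable permutations form a group.
By Lemma \ref{lem central}, every realizable $\sigma$ satisfies
\begin{equation}\label{eqn permute}
\Big|F;\ \bw\prod_p\bv_p^{m_p}\Big|\simeq\Big|F;\ \bw\prod_p\bv_{\sigma(p)}^{m_p}\Big|\qquad\text{for all integers }m_p\geq0.
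\end{equation}

\begin{lemma}\label{lem swap}
Every permutation of $p_1,\dots,p_N$, extended by the identity, is realizable.
\end{lemma}
\begin{proof}
Consider the segment
\begin{equation}\label{eqn segment}
(1-\vartheta)P+\vartheta Q+\eta,\qquad 0\leq\vartheta\leq1 .
\end{equation}
By (P2), the zero sets of these polynomials in $K$ are smooth, avoid $|Q_0|=\epsilon$, and are transverse to $|z|=R$.
They form a family of Stein domains from
\[F':=F\cap K\qquad\text{to}\qquad F'':=\{Q+\eta=0,\ |z|\leq R\}.\]
Each $(1-\vartheta)P+\vartheta Q$ has an $A_{a-1}$ point at $p_j$ with critical value $0$.
So this family transports $\bv_{p_j}$ to the local word $\bv(Q,\eta)$ at $p_j$.

Move the roots of $r_s$ in the unit disc, keeping their multiplicities, so as to induce the given permutation of $b_1,\dots,b_N$.
This gives a loop $r^\vartheta$ in $\mathcal P$.
The loop of hypersurfaces $\{r^\vartheta+q+\eta=0\}$ permutes the local words in $F''$ as required.
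The fundamental group of the space of polynomials in $\mathcal P$ with simple roots is a braid group, and is generated by meridians.
Hence this loop acts as a product
\[\tau_{L_1}^{\pm1}\cdots\tau_{L_i}^{\pm1}\]
of Dehn twists along vanishing cycles of paths in $\mathcal P$.
We regard the spheres $L_j$ as spheres in $F'$ by means of \eqref{eqn segment}.

We claim that each $L_j$ is also the vanishing cycle of a path in $\cU$ starting at $P+\eta$.
Follow \eqref{eqn segment}, and then the vanishing path of $L_j$.
We obtain a path of polynomials of degree at most $d$, ending at a polynomial whose zero set has a single node $p$.
Add to the end of the path a small generic element of $\fm_p^3$ of degree $d$.
By Bertini's theorem, the endpoint now lies in $\cU$ and $p$ is its only singular point.
Perturb the rest of the path slightly so that it lies in $\cU\setminus\Delta$ and reaches $\Delta$ transversally.
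The family of Stein subdomains, cut out by $K$ on the first part and by $|z|\leq R$ on the second, survives these small perturbations.
By locality of transport, the vanishing cycle of the new path is $L_j$.

The corresponding product of meridians in $\cU\setminus\Delta$ acts on $F$ by the same product of Dehn twists.
These twists are supported in $F'$.
So the product permutes the $\bv_{p_j}$ as required, and it fixes $\bv_p$ for $p\notin K$.
\end{proof}

\begin{proposition}\label{prop same}
The Weinstein deformation class of $M_{f_k}$ is unchanged when $k_1,\dots,k_N$ are permuted.
\end{proposition}
\begin{proof}
Combine Lemmas \ref{lem word} and \ref{lem swap} with \eqref{eqn permute}.
\end{proof}

\section{Different monodromies}\label{sec different}
\subsection{Cyclic covers}
We recall some standard facts; see \cite[Part I]{AGV}.
Let $X$ be a Milnor fiber of complex dimension $n$, and identify $H_n(X,\partial X)$ with $H_n(X)^*$.
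A diffeomorphism $\psi$ which is the identity near $\partial X$ has a variation map $\var\psi:H_n(X)^*\to H_n(X)$.
It satisfies $\var(\psi\psi')=\var\psi+\psi_*\var\psi'$.
The open book with page $X$ and monodromy $\psi$ has $n$-th homology $\coker(\var\psi)$.

For the Milnor monodromy, the variation is an isomorphism.
We call its inverse the Seifert form.
This form is invariant under the homological monodromy $h$.
Moreover, $\ker(h-1)$ is both the radical of the intersection form and the image of $H_n(\partial X)$.

The link of $f+w^6$ is the open book with page $M_f$ whose monodromy is the sixth power of the Milnor monodromy.
Its $n$-th homology is therefore $\mathcal H(f)$.
We compute this group from a second open book.

Let $\hat F=\{P+\eta+w^6=0\}$ be the sixfold cyclic cover of a large ball, branched along $F$.
Let $T$ be the deck transformation.
Write $P_d$ for the leading form of $P$.
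Moving $\eta$ to a large value identifies $\hat F$ with the Milnor fiber of $P_d+w^6$.
We use the following notation.
\begin{itemize}
\item $\phi$ is the Milnor monodromy of $\hat F$, $\Lambda=H_n(\hat F)$, $\theta$ is the Seifert form, and $I\subset\Lambda$ is the radical of the intersection form.
\item $\phi_p,\Lambda_p,\theta_p,I_p$ are the same objects for the part of $\hat F$ over $B_p$.
This part is the Milnor fiber of $x^a+q+w^6$.
\end{itemize}
The order of $\phi_*$ on $\Lambda$ divides $d$, and the order of $(\phi_p)_*$ on $\Lambda_p$ divides $6$.
The eigenvalues of the latter are
\[\exp2\pi i\Big(\frac ja+\frac{n-1}2+\frac l6\Big),\qquad 0<j<a,\quad 0<l<6,\]
and $T$ acts on the corresponding eigenvector by $e^{2\pi il/6}$.
So $\Lambda_p$ has rank $5(a-1)$ and $I_p$ has rank $a-1$.
On $I_p$, the map $T$ is $-1$ for odd $n$ and a rotation of order $6$ for even $n$.

Choose a distinguished basis of $\Lambda$ which starts with distinguished bases of the $\Lambda_p$.
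In such a basis, the Seifert matrix is triangular and its off-diagonal entries are intersection numbers, up to sign.
Hence $\bigoplus_p\Lambda_p\subset\Lambda$, and $\theta$ restricts to the orthogonal sum $\bigoplus_p\theta_p$.

Projection to the coordinate $t$ gives an open book on the link of $f_k+w^6$.
Its monodromy is that of the branched covers along the loop $t\cdot P_t$, $|t|=\delta$.
This loop is the product of the loops $e^{i\vartheta}\cdot P_\delta$ and $P_t$, as in the proof of Lemma \ref{lem Milnor}.
The first is homotopic to $P_d+e^{id\vartheta}$.
The second has monodromy supported over the balls $B_p$, where the homotopies in the proof of Lemma \ref{lem word} identify it.
We conclude that
\begin{equation}\label{eqn open book}
\mathcal H(f_k)\cong\coker\,\var\Big(\phi^d\prod_{p\in\Sigma}\phi_p^{k_p}\Big).
\end{equation}

\subsection{Relations between singular points}
Define
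\[\cR=\Big(I\cap\bigoplus_{p\in\Sigma}\Lambda_p\Big)\otimes\mathbb R,\]
and write its elements as $\xi=\sum_p\xi_p$.
Pairing $\xi$ with $\Lambda_p$ shows that $\xi_p\in I_p\otimes\mathbb R$.
The next lemma is the asymmetry between $p_1$ and the other $p_j$.

\begin{lemma}\label{lem relation}\mbox{}
\begin{enumerate}
\item Every $\xi\in\cR$ has $\xi_{p_j}=0$ for $j\geq2$.
\item Some $\xi\in\cR$ has $\xi_{p_1}\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The part of $\hat F$ over $B_j^+$ is a Milnor fiber of $x^7+q+w^6$.
Its monodromy has no eigenvalue $1$, so its intersection form is nondegenerate.
This part supports $\xi_{p_j}$ and is disjoint from the supports of the other $\xi_p$.
As $\xi$ is in the radical, $\xi_{p_j}$ pairs trivially with all of its homology.
Hence $\xi_{p_j}=0$.

(2) We use complex coefficients.
By Lemma \ref{lem g}, there is a monodromy eigenvector $\omega\in H^{n-1}(g^{-1}(-1))$ which is nonzero on the local Milnor fiber at $A(p_1)$.
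Its eigenvalue is an eigenvalue of $x^a+q$, and so is not $1$.

Let $X$ be the smooth locus of $\{P+w^6=0\}$.
Pull $\omega$ back by the map
\[X\setminus\{w=0\}\to g^{-1}(-1),\qquad (z,w)\mapsto w^{-1}\cdot A(z).\]
We get an eigenvector of $T$ with eigenvalue different from $1$.
Since $T$ fixes the smooth divisor $\{w=0\}$, the Gysin sequence shows that this class extends to $\hat\omega\in H^{n-1}(X)$.

By (P3), the map $A$ induces a homotopy equivalence from the Milnor fiber of $P$ at $p_1$ to the local Milnor fiber of $g$ at $A(p_1)$.
The former occurs as a slice $\{w=\text{const}\}$ in the punctured neighborhood of $(p_1,0)$ in $X$.
Thus $\hat\omega$ is nonzero on the link of $(p_1,0)$.

Let $X_0\subset X$ be the part over the large ball with the open balls $B_p$ removed.
It is identified with the corresponding part of $\hat F$.
The Poincar\'e dual of $\hat\omega$ lies in $H_{n+1}(X_0,\partial X_0)$.
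Its boundary consists of a class $\xi_p$ in each local link and a class in $\partial\hat F$.
Hence $\sum_p\xi_p\in I\otimes\C$.
The $n$-th homology of a local link injects into $\Lambda_p$, so $\xi_{p_1}\neq0$.
Taking the real or imaginary part completes the proof.
\end{proof}

\subsection{Computing the invariant}
The triples $(\Lambda_p,\theta_p,T)$ are all isomorphic.
Fix the same $T$-invariant inner product $(\cdot,\cdot)$ on each $I_p\otimes\mathbb R$.

\begin{lemma}\label{lem homology}
Let $\Sigma'\subset\Sigma$, and let $k_p\equiv1\pmod6$ be positive integers for $p\in\Sigma'$.
Let $\cR'\subset\cR$ be the subspace of vectors supported on $\Sigma'$.
Then $\coker\,\var(\phi^d\prod_{p\in\Sigma'}\phi_p^{k_p})$ has rank
\[\rk\Lambda-\rk I-5(a-1)|\Sigma'|+\dim\cR'.\]
Its torsion subgroup has order
\[c_0\cdot\prod_{p\in\Sigma'}k_p^{\,a-1}\cdot\det b,\qquad
b(\xi,\xi')=\sum_{p\in\Sigma'}\Big(\frac1d+\frac1{k_p}\Big)(\xi_p,\xi'_p).\]
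The determinant is taken in a fixed basis of $\cR'$, and $c_0>0$ is independent of the $k_p$.
\end{lemma}
\begin{proof}
The map $\phi^d$ acts trivially on $\Lambda$, and the $\phi_p$ have disjoint supports.
So the variation is the sum of the variations of the factors.

We have $\var(\phi^d)=(1+\phi_*+\cdots+\phi_*^{d-1})\theta^{-1}$.
The sum in parentheses is $d$ times the $\theta$-orthogonal projection to $I$.
Similarly, the sum of the first $k_p$ powers of $(\phi_p)_*$ is $k_p$ on $I_p$ and $1$ on its orthogonal complement $I_p^\perp$.

Let $W$ be the external direct sum of $I$ and the $\Lambda_p$ with $p\in\Sigma'$, tensored with $\mathbb R$.
Let $j:W\to\Lambda\otimes\mathbb R$ be the sum of the inclusions.
The preceding formulas say that the variation equals $j\beta^{-1}j^*$, where $\beta$ is the nondegenerate form
\[\beta=\frac1d\,\theta|_I\ \oplus\ \bigoplus_{p\in\Sigma'}\Big(\frac1{k_p}\theta_p|_{I_p}\oplus\theta_p|_{I_p^\perp}\Big).\]

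The kernel of $j$ consists of the vectors $(-\xi,(\xi_p))$ with $\xi\in\cR'$.
On it, $\beta$ is $\sum_p(\frac1d+\frac1{k_p})\theta_p$.
The representation $I_p\otimes\mathbb R$ of $T$ is irreducible of dimension $1$ or $2$.
Therefore $\theta_p(\cdot,\cdot)=(\cdot,\sigma(T)\,\cdot)$ on it, for a real polynomial $\sigma$ independent of $p$, with $\sigma(T)$ invertible.
Since $T$ preserves $\cR'$, the determinant of $\beta|_{\ker j}$ is a nonzero constant times $\det b$.
This is nonzero because $b$ is positive definite.

Let $\Lambda'=\Lambda\cap j(W)$, a primitive sublattice independent of the $k_p$.
The variation factors as
\[\Lambda^*\twoheadrightarrow(\Lambda')^*\longrightarrow\Lambda'\hookrightarrow\Lambda .\]
By Jacobi's identity for complementary minors, the middle map has determinant a nonzero constant times $\det(\beta|_{\ker j})/\det\beta$.
So it is injective, which gives the rank.
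The absolute value of its determinant is the order of the torsion subgroup.
Finally, $\det\beta$ is a constant times $\prod_pk_p^{-(a-1)}$.
\end{proof}

\begin{theorem}\label{thm family}
For $1\leq i\leq N$, let $k(i)$ be an ordering of $7,13,\dots,6N+1$ with first entry $6i+1$, and let $f_i=f_{k(i)}$.
Then the Milnor fibers $M_{f_i}$ are Weinstein deformation equivalent, and the order of the torsion subgroup of $\mathcal H(f_i)$ strictly decreases with $i$.
\end{theorem}
\begin{proof}
The first statement is Proposition \ref{prop same}.
For the second, use \eqref{eqn open book} and Lemma \ref{lem homology} with $\Sigma'=\Sigma$.
The product $\prod_pk_p$ is independent of $i$.
By Lemma \ref{lem relation}(1), the form $b$ does not depend on $k_2,\dots,k_N$.
By Lemma \ref{lem relation}(2), increasing $k_1$ subtracts a nonzero positive semidefinite form from $b$.
As $b$ remains positive definite, its determinant strictly decreases.
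\end{proof}

\section{The second construction}\label{sec pair}
In this section $n\geq3$ and $N=2$.
To change the rank in Lemma \ref{lem homology}, we trade all the points of $A^{-1}(\Gamma)$ for points which behave like $p_2$.

\subsection{Adding singular points}
Let $m$ be the product of the degrees \eqref{eqn degrees} of the $n$ coordinates which vanish on $\Gamma$.
At least one of these degrees is $\gamma$, so $m\leq\gamma d^{n-1}$.
Let $\kappa(z-p_2)$ be the Taylor polynomial of order $3$ of $Q$ at $p_2$.

Call a finite set $\Theta\subset\C^n$ {\em independent} if the polynomials of degree at most $d/4$ realize all collections of $3$-jets along $\Theta$.
In that case, the polynomials of degree at most $d/4+1$ in $\bigcap_{p\in\Theta}\fm_p^4$ have no other common zero in $\mathbb P^n$.
Indeed, given another point, take a form of degree $d/4+1$ which is nonzero there.
Cancel its jets along $\Theta$ by a multiple of a linear form which vanishes at that point and not on $\Theta$.

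Let $\cA$ be the space of pairs $(A,\Theta)$ such that $\Theta$ is an independent set of $m$ points, $A$ has at most the degrees \eqref{eqn degrees}, and
\begin{equation}\label{eqn jets}
g_\ell(A(p))\neq0,\qquad g(A)\equiv\kappa(z-p)\pmod{\fm_p^4}\qquad\text{for all }p\in\Theta .
\end{equation}
Since $g$ is affine in $\ell$, the second condition just prescribes the $3$-jets of the component $A_\ell$ in terms of the other components.
So $\cA$ is an affine bundle over the irreducible space of choices of $\Theta$ and of the other components.

Let $\cA^\circ\subset\cA$ be the Zariski open subset where $A$ is generic away from $\Theta$.
It is dense by Sard's theorem, since the value of $A$ at any point of $\mathbb P^n\setminus\Theta$ can be varied freely.
For $(A,\Theta)\in\cA^\circ$, the singular set of $\{g(A)=0\}$ is
\[\Sigma=\Theta\sqcup\Theta_1\sqcup\Theta_2,\qquad \Theta_1=A^{-1}(\Gamma),\quad\Theta_2=A^{-1}(\Gamma').\]
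By B\'ezout's theorem, $|\Theta_1|=m$.

\begin{lemma}\label{lem many}
For large $d$, we can choose $(A,\Theta)\in\cA^\circ$ so that $p_2\in\Theta$ and $P=g(A)$ satisfies {\rm(P1)--(P3)}.
\end{lemma}
\begin{proof}
Keep $A'$ and $\gamma$ from Section \ref{subsection-choices}.
The polynomial $g_\ell(A')$ is nonzero at $p_2$ by Lemma \ref{lem local}.
Put $\chi=((x-b_1)(x-b_2))^L$, where $L\geq4$ and $2L>\deg g(A')$.

Choose a product grid in $\C^n$ with $\lceil m^{1/n}\rceil$ values in each coordinate, on which the leading form of $\chi\,g_\ell(A')$ does not vanish.
Select $m-1$ points $\zeta_i$ of the grid.
By Hermite interpolation in each variable, polynomials of degree at most $4n\lceil m^{1/n}\rceil=O(d^{1-1/n})$ realize all $3$-jets on the grid.

For large $\lambda>0$, put $\Theta=\{p_2\}\cup\{\lambda\zeta_i\}$, and add $\chi(z)B(z/\lambda)$ to $A'_\ell$.
The jet condition \eqref{eqn jets} at $\lambda\zeta_i$ becomes
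\[B(\zeta)\equiv\frac{\kappa(\lambda(\zeta-\zeta_i))-g(A'(\lambda\zeta))}{\chi(\lambda\zeta)\,g_\ell(A'(\lambda\zeta))}\pmod{\fm_{\zeta_i}^4}.\]
The right side tends to $0$ as $\lambda\to\infty$, so we can take $B\to0$.
The correction is then arbitrarily small near $K$, and it does not change the $3$-jets at $p_1$ and $p_2$.
For large $d$, it has degree at most $d/4$.

The same interpolation shows that $\Theta\cup\{p_1\}$ is independent.
So we can perturb the resulting map to a generic one, keeping \eqref{eqn jets} and the $3$-jets of the map at $p_1$ and $p_2$.
Properties (P1)--(P3) follow as before.
\end{proof}

We use this $P$ from now on.
Lemmas \ref{lem swap}, \ref{lem relation} and \ref{lem homology} apply to it, because their proofs use only (P1)--(P3) and the equation $P=g(A)$.

\begin{lemma}\label{lem trade}
There is a realizable permutation which exchanges $\Theta$ with $\Theta_1$ and fixes $\Theta_2$ pointwise.
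Moreover, $\xi_p=0$ for all $\xi\in\cR$ and all $p\in\Theta$.
\end{lemma}
\begin{proof}
Consider the finite covering of $\cA^\circ$ given by choosing a point $p\in\Theta_1$ and an ordering of $\Theta$.
The condition that $A(p)$ lies in the closure of $\Gamma$ says that $n$ specified components of $A$ vanish at $p$.
Each of these is a nontrivial affine condition on that component.
Hence the covering space is a Zariski open subset of a tower of affine bundles over an irreducible base, and it is connected.
So loops in $\cA^\circ$ act transitively on $\Theta_1\times\Theta$.

Such a loop gives a loop $P^\vartheta$ of polynomials with a constant number of $A_{a-1}$ points.
For small $\eta$, the loop $P^\vartheta+\eta$ shows that the induced permutation of $\Sigma$ is realizable.
By Lemma \ref{lem swap}, the transposition of $p_1\in\Theta_1$ and $p_2\in\Theta$ is realizable.
Conjugating it, we realize every transposition of a point of $\Theta_1$ with a point of $\Theta$.
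A product of $m$ disjoint transpositions gives the first statement.

On $\Lambda$, the monodromy of $P^\vartheta+\eta$ preserves $I$ and permutes the $\Lambda_p$.
The second statement therefore follows from Lemma \ref{lem relation}(1).
\end{proof}

\subsection{Two partial smoothings}
We define two holomorphic deformations $P^{(1)}_\varepsilon$ and $P^{(2)}_\varepsilon$ of $P$, for small $\varepsilon$.

For the first, add $\varepsilon$ to $A_\ell$, which gives $P^{(1)}_\varepsilon=P+\varepsilon g_\ell(A)$.
The points of $\Theta_1\cup\Theta_2$ persist by transversality.
Near a point of $\Theta$, the zero set is $\{P/g_\ell(A)=-\varepsilon\}$, which is smooth for $\varepsilon\neq0$.

For the second, put $g_\varepsilon=g+\varepsilon$ for even $n$ and $g_\varepsilon=g+\varepsilon\det S'$ for odd $n$.
This is still affine in $\ell$.
So we can change $A_\ell$ by $O(\varepsilon)$, holomorphically in $\varepsilon$, to obtain a map $A_\varepsilon$ such that
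\[P^{(2)}_\varepsilon:=g_\varepsilon(A_\varepsilon)\]
has the same $3$-jets as $P$ along $\Theta$.
Thus the points of $\Theta$ persist.
The points of $\Theta_2$ persist too, because near $\Gamma'$ the polynomial $g_\varepsilon$ is $g$ written in the coordinate $\sqrt{C^2+\varepsilon}$.
Near a point of $\Theta_1$, the zero set is the level $-\varepsilon$ of $g(A_\varepsilon)$ or of $(g/\det S')(A_\varepsilon)$.
By transversality, this function has a single critical point there, with critical value $0$.
So the zero set is smooth there for $\varepsilon\neq0$.

For small $\varepsilon\neq0$, the singular points of $P^{(i)}_\varepsilon$ are therefore $A_{a-1}$ points indexed by
\[\Sigma^{(1)}=\Theta_1\sqcup\Theta_2,\qquad\Sigma^{(2)}=\Theta\sqcup\Theta_2 .\]

\begin{theorem}\label{thm pair}
Fix a small $\varepsilon\neq0$, and define the superisolated singularities
\[f^{(i)}(z,t)=t^dP^{(i)}_\varepsilon(z/t)+t^{d+1},\qquad i=1,2.\]
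Then $M_{f^{(1)}}\simeq M_{f^{(2)}}$, and $\rk\mathcal H(f^{(1)})>\rk\mathcal H(f^{(2)})$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem Milnor} to the family $P^{(i)}_\varepsilon+t$.
Its local word is $\bv(P^{(i)}_\varepsilon,\delta)$ at the points of $\Sigma^{(i)}$, and is empty at the other points of $\Sigma$.

Join $P^{(i)}_\varepsilon+\delta$ to $P+\eta$ through polynomials $P^{(i)}_{\varepsilon'}+\delta'$ outside $\Delta$, with $\delta'\neq0$.
This is possible because $\Delta$ cuts out a complex curve in the bidisc of small $(\varepsilon',\delta')$.
The path transports the local words to the words $\bv_p$.
By Lemma \ref{lem central},
\[M_{f^{(i)}}\simeq\Big|F;\ \bw\prod_{p\in\Sigma^{(i)}}\bv_p\Big|.\]
These two domains are equivalent by Lemma \ref{lem trade} and \eqref{eqn permute}.

The same path shows, as for \eqref{eqn open book}, that
\[\mathcal H(f^{(i)})\cong\coker\,\var\Big(\phi^d\prod_{p\in\Sigma^{(i)}}\phi_p\Big).\]
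The sets $\Sigma^{(1)}$ and $\Sigma^{(2)}$ have the same size.
By Lemma \ref{lem trade}, every vector of $\cR$ is supported on $\Sigma^{(1)}$.
By Lemma \ref{lem relation}(2), some vector of $\cR$ is not supported on $\Sigma^{(2)}$.
The inequality of ranks now follows from Lemma \ref{lem homology}.
\end{proof}

\makeatletter
\immediate\write\@auxout{\string\newlabel{subsection-choices}{{3.3}{}{}{subsection.3.3}{}}}
\makeatother
\end{document}
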